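\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hD}{\hat D}
\newcommand{\cL}{\mathcal{L}}

\title{A Short Construction of Symmetric and Asymmetric Spikes for a Crime Hotspot Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the one-dimensional crime hotspot model of Short et al.\ has steady states with

(i) any number of spikes of equal height,

(ii) one large and one small spike.

\noindent These results are due to Berestycki, Wei and Winter. We integrate the quasilinear equation explicitly, cut the interval at the peaks, and close the cuts by symmetry in case (i) and by an energy identity in case (ii). The only linear theory needed is one estimate in the maximum norm. The proof sharpens the expansion of the solutions and removes an exceptional parameter value. We finish with the anisotropic case, where the previously stated location of the spike has to be corrected.
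\end{abstract}

\section{Introduction: The model and the problem}

Burglaries tend to cluster in space. To explain these hotspots, Short et al.\ \cite{s08,sbb} introduced a system for the attractiveness $A$ of a location and the density $\rho$ of offenders. On $\Om=(-L,L)$, with Neumann boundary conditions, it is
\[
A_t=\ep^2A_{xx}-A+\rho A+A_0(x),\qquad
\rho_t=D\Big(\rho_x-\frac{2\rho}{A}A_x\Big)_x-\rho A+\gamma(x).
\]
Here $A_0$ is the baseline attractiveness and $\gamma$ is the supply of offenders. In terms of $v=\rho/A^2$, the steady states are the solutions of
\begin{equation}\label{sys}
\ep^2A''-A+vA^3+A_0=0,\qquad D(A^2v')'-vA^3+\gamma=0,\qquad A'(\pm L)=v'(\pm L)=0 .
\end{equation}
Throughout, $A_0\in C^2(\overline\Om)$ and $\gamma\in C(\overline\Om)$ are positive, $\ep>0$ is small, and $D=\hD/\ep^2$ with $\hD>0$ fixed.

We first recall earlier work. Bifurcation from the constant state is studied in \cite{sbb,ccm}, and localized states in \cite{lo,tw}. Kolokolnikov, Ward and Wei \cite{kww} found symmetric and asymmetric spike solutions of (\ref{sys}) by matched asymptotics. Berestycki, Wei and Winter \cite{bww} gave the only existence proof for these patterns that we know. They compare (\ref{sys}) with the Schnakenberg model, invert the linearized system in weighted norms by means of a nonlocal eigenvalue problem, and expand the projected equations of a Liapunov--Schmidt reduction. Berestycki, Mei and Wei \cite{bmw} used a similar method for one radial spike when $\hD\to\infty$.

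Our proof also ends with a finite-dimensional problem, but it needs none of these steps. It rests on three observations.
\begin{itemize}
\item[(i)] The sum of the two equations can be integrated twice, so $v$ is an explicit functional of $A$.
\item[(ii)] Prescribe the value of $v$ at each peak, impose $A'=0$ there, and allow $A$ to jump. The linearized operator is then scalar, local and invertible, and one contraction in $L^\infty$ solves the problem between the peaks.
\item[(iii)] For equal spikes the jumps vanish by symmetry. In general an exact energy identity computes them from the leading term of $A$ alone.
\end{itemize}

Several ingredients are borrowed. The correction $A_0(1-w^2)$ to the spike profile and the function $\beta$ of Section 4 come from the formal analysis in \cite[Section 2]{kww}. That $v$ is nearly constant across a spike is also a key point of \cite{bww}. Solving with jumps and removing them afterwards is the idea of Lin's method \cite{lin}; see also the gluing construction in \cite{dft}. The use of a Pohozaev-type identity to locate spikes is familiar from the Schr\"odinger equation \cite{wang}. No result of these papers is used in the proofs.

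Section 2 states the results. Section 3 integrates the second equation, and Section 4 solves the limiting algebraic system. Sections 5 and 6 construct the solutions with jumps, and Section 7 removes the jumps. Section 8 treats variable coefficients, and Section 9 contains some comments. The symmetric case needs only Sections 3, 5, 6 and 7.1.

\section{Steady states: Leading order and main results}

Let $w(y)=\sqrt2\operatorname{sech}y$. Then $\int_\R w=\sqrt2\pi$, $\int_\R w^2=4$, and
\begin{equation}\label{w}
w''-w+w^3=0,\qquad \Big(\frac{d^2}{dy^2}-1+3w^2\Big)(1-w^2)=-1 .
\end{equation}
Put $\Gamma(x)=\int_{-L}^x\gamma$. Integrating (\ref{sys}), we see that every positive solution satisfies
\begin{equation}\label{flux}
\int_\Om(A-A_0)=\int_\Om vA^3=\Gamma(L),\qquad
|DA^2v'|=\Big|\int_{-L}^xvA^3-\Gamma(x)\Big|\le\Gamma(L).
\end{equation}
So $v$ is almost constant where $A$ is large. If $v\approx\ep^2v_j$ near a peak $t_j$ and $y=(x-t_j)/\ep$, the two identities (\ref{w}) suggest that $A\approx w(y)/(\ep\sqrt{v_j})+A_0(1-w^2(y))$ there.

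Accordingly, a \emph{$K$-spike steady state} will mean a family of positive classical solutions $(A_\ep,v_\ep)$ of (\ref{sys}), defined for all small $\ep$, such that
\begin{equation}\label{exp}
A_\ep(x)=A_0(x)+\sum_{j=1}^K\bigg[\frac{1}{\ep\sqrt{v_j^\ep}}\,w\Big(\frac{x-t_j^\ep}{\ep}\Big)-A_0(x)\,w^2\Big(\frac{x-t_j^\ep}{\ep}\Big)\bigg]+O(\ep)
\end{equation}
uniformly on $\overline\Om$, where $v_\ep(t_j^\ep)=\ep^2v_j^\ep$.

\begin{theorem}[Symmetric spikes]\label{sym}
Let $A_0$ and $\gamma$ be constant. For every $K\ge1$ there is a $K$-spike steady state with
\[
t_j^\ep=\frac{2j-1-K}{K}\,L,\qquad v_1^\ep=\dots=v_K^\ep=\frac{\pi^2K^2}{2\gamma^2L^2}+O(\ep).
\]
\end{theorem}

\begin{theorem}[Asymmetric spikes]\label{asym}
Let $A_0$ and $\gamma$ be constant, and suppose that
\begin{equation}\label{ell}
2\ell\le L,\qquad\text{where }\ \ell=\sqrt\pi\,(\hD A_0^2)^{1/4}\gamma^{-3/4}.
\end{equation}
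Let $l_1,l_2$ satisfy $l_1+l_2=L$ and $l_1l_2=\ell^2$. Then there is a $2$-spike steady state with
\[
(t_1^\ep,t_2^\ep)=(-L+l_1,\,L-l_2)+O\Big(\ep\log\frac1\ep\Big),\qquad
v_j^\ep=\frac{\pi^2}{2\gamma^2l_j^2}+O\Big(\ep\log\frac1\ep\Big).
\]
The two limiting heights differ exactly when $2\ell<L$.
\end{theorem}

These are the two main theorems of \cite{bww}, where $\gamma$ is written $\bar A-A_0$. The limits $v_j^0$ in Theorem \ref{asym} are described there by the equivalent relations $\sum_j\sqrt2\pi/\sqrt{v_j^0}=2\gamma L$ and $v_1^0v_2^0=\pi^2/(4\gamma\hD A_0^2)$. The further hypothesis $2\ell/L\neq2/\sqrt5$ of \cite{bww} is not needed.

\begin{remark}
The expansions in \cite{bww} omit the terms $-A_0w^2$ of (\ref{exp}) and do not name a norm. Their remainder $R$ is stated to be $O(\ep\log\frac1\ep)$ in the symmetric case and $O(\log\frac1\ep)$ in the asymmetric case. By (\ref{exp}), $R$ is uniformly bounded, is $O(\ep)$ in $L^1(\Om)$, and is uniformly $O(\ep)$ at distance at least $\ep\log\frac1\ep$ from the peaks.

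No family of solutions can have $R\to0$ uniformly. If one did, (\ref{flux}) would give $v_\ep(t_j^\ep+\ep y)=\ep^2v_j^\ep+O(\ep^5)$ for bounded $y$. The first equation of (\ref{sys}) would then read $R_{yy}+3A_0w^2=o(1)$, which is incompatible with $R\to0$.
\end{remark}

The last theorem concerns variable coefficients.

\begin{theorem}[Anisotropic case]\label{ani}
Let $t^0\in\Om$. Suppose that either
\begin{itemize}
\item[(a)] $A_0$ is constant and $\Gamma(t^0)=\frac12\Gamma(L)$, or
\item[(b)] $A_0'(t^0)=0$ and $A_0''(t^0)\ne0$.
\end{itemize}
Then there is a $1$-spike steady state with $t_1^\ep=t^0+O(\ep)$ and $v_1^\ep=2\pi^2/\Gamma(L)^2+O(\ep)$.

Conversely, for any $A_0$ and $\gamma$, let $(A_\ep,v_\ep)$ be positive solutions of (\ref{sys}) such that, as $\ep\to0$, $\ep A_\ep$ is bounded, $\min v_\ep\to0$, and $A_\ep\to A_0$ locally uniformly on $\overline\Om\setminus\{t^0\}$. Then $A_0'(t^0)=0$.
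\end{theorem}

The anisotropic theorem of \cite{bww} asserts conclusion (a) for arbitrary $A_0$. The converse shows that this is false in general. For example, if $A_0(x)=2L+x$, there is no interior single spike at all.

\section{Scaling and integration of the second equation}

We replace $v$ by a new unknown $z$, defined by $v=\ep^2z+\ep^4/(\hD A)$.

\begin{lemma}\label{equiv}
Let $A>0$ and $z$ be $C^1(\overline\Om)$ solutions of
\begin{gather}
\ep^2A''-A+A_0+\ep^2zA^3+\frac{\ep^4}{\hD}A^2=0,\label{eqA}\\
z'=\frac{Q}{\hD A^2},\qquad Q(x):=\int_{-L}^x(A-A_0-\gamma),\label{eqz}
\end{gather}
with $A'(\pm L)=0$ and $Q(L)=0$. Then $(A,v)$ is a positive classical solution of (\ref{sys}).
\end{lemma}

\begin{proof}
The equations show that $A,z\in C^2$, and (\ref{eqA}) is the first equation of (\ref{sys}). Next, $DA^2v'=Q-\ep^2A'$. This vanishes at $\pm L$, and its derivative is $A-A_0-\gamma-\ep^2A''=vA^3-\gamma$. Finally, at a minimum point of $v$ we have $v'=0$ and $v''\ge0$, so $vA^3\ge\gamma>0$ there.
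\end{proof}

We shall describe $K$ spikes by a parameter
\[
p=(t_1,\dots,t_K,z_1,\dots,z_K),\qquad -L<t_1<\dots<t_K<L,\quad z_j>0,
\]
where $z_j$ is the value of $z$ at the peak $t_j$. The $j$th spike has mass $m_j=\sqrt2\pi/\sqrt{z_j}$, and we put $M_j=m_1+\dots+m_j$.

\section{Amplitudes and positions of the spikes}

Section 7 will show that, for constant $A_0$, the limiting equations for $p$ are $F=G=0$, where
\begin{align*}
F_0&=M_K-\Gamma(L),\\
F_j&=z_{j+1}-z_j-\int_{t_j}^{t_{j+1}}\frac{M_j-\Gamma(x)}{\hD A_0^2}\,dx &&(1\le j<K),\\
G_j&=M_j-\tfrac12m_j-\Gamma(t_j) &&(1\le j\le K).
\end{align*}
We call a zero of a map \emph{nondegenerate} if the Jacobian there is invertible.

\begin{lemma}\label{alg}
Let $A_0$ and $\gamma$ be constant, and let $0<a<b$ with $ab=\ell^2$. Suppose that $k_1$ of the numbers $l_1,\dots,l_K$ equal $a$ and the other $k_2$ equal $b$, where $k_1a+k_2b=L$ and $k_1a\ne k_2b$. Then
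\begin{equation}\label{p0}
z_j=\frac{\pi^2}{2\gamma^2l_j^2},\qquad t_j=-L+2(l_1+\dots+l_{j-1})+l_j
\end{equation}
defines a nondegenerate zero of $(F,G)$.
\end{lemma}

\begin{proof}
Use $l_j=m_j/(2\gamma)$ as a coordinate in place of $z_j$. Since $\partial G/\partial t=-\gamma I$, we may eliminate $t$ by solving $G=0$, which gives (\ref{p0}). Then $M_j-\Gamma$ decreases linearly from $\gamma l_j$ to $-\gamma l_{j+1}$ on $[t_j,t_{j+1}]$, so
\[
F_0=2\gamma\Big(\sum_jl_j-L\Big),\qquad F_j=\frac{\gamma}{2\hD A_0^2}\big(\beta(l_{j+1})-\beta(l_j)\big),\qquad \beta(l)=l^2+\frac{\ell^4}{l^2}.
\]
These vanish because $\beta(a)=\beta(b)=a^2+b^2$. A vector $\xi$ in the kernel of their Jacobian has $\sum\xi_j=0$, and $\beta'(l_j)\xi_j$ is independent of $j$. Since $-a\beta'(a)=b\beta'(b)=2(b^2-a^2)\neq0$, there is a number $c$ with $\xi_j=-ca$ when $l_j=a$ and $\xi_j=cb$ when $l_j=b$. Hence $c(k_2b-k_1a)=0$, and $\xi=0$.
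\end{proof}

\section{Approximate solutions}

From now on $p$ ranges over a fixed compact set of parameters, and all constants are independent of $p$ and of small $\ep$. We write $\|\cdot\|$ for the $L^\infty$ norm.

We divide $\Om$ in two ways. The \emph{pieces} are the components of $\Om\setminus\{t_1,\dots,t_K\}$. The \emph{cells} are the intervals $I_j=(s_{j-1},s_j)$, where $s_0=-L$, $s_K=L$, and $s_j=\frac12(t_j+t_{j+1})$ otherwise. Set
\[
w_j(x)=w\Big(\frac{x-t_j}{\ep}\Big),\qquad S_j=\frac{w_j}{\ep\sqrt{z_j}},\qquad U=A_0+\sum_{j=1}^K(S_j-A_0w_j^2),
\]
and define $\cL\phi=\ep^2\phi''-\phi+3w_j^2\phi$ on $I_j$.

On $I_j$ we have $U-S_j=A_0(1-w_j^2)$, up to terms that are exponentially small in $C^2$. By (\ref{w}) and $w'(0)=0$, it follows that
\begin{equation}\label{err}
E:=\cL(U-S_j)+A_0=O(\ep)\ \text{ on } I_j,\qquad \ep U'=O(\ep)\ \text{ at the ends of each piece}.
\end{equation}

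Let $\delta=\frac12\min A_0$, and consider any $A=U+\phi$ with $\|\phi\|\le\delta$. Then
\begin{equation}\label{size}
c(1+w_j/\ep)\le A\le C(1+w_j/\ep)\quad\text{on } I_j,
\end{equation}
with $c>0$. In particular the function $Q$ of (\ref{eqz}) is bounded. We solve (\ref{eqz}) on each cell separately:
\begin{equation}\label{defz}
z(x)=z_j+\int_{t_j}^x\frac{Q}{\hD A^2},\qquad x\in I_j .
\end{equation}
Since $w_j$ decreases away from $t_j$ and $|y|w(y)$ is bounded, (\ref{size}) gives
\begin{equation}\label{key}
A(x)^3\,\Big|\int_{t_j}^xA^{-2}\Big|\le CA(x)\,|x-t_j|\le C,\qquad x\in I_j .
\end{equation}
This is the only estimate of the quasilinear coupling that the contraction argument requires.

\section{Reduction to finite dimensions}

\begin{lemma}\label{lin}
For small $\ep$, on each piece $J$ the problem
\[
\cL\phi=f\ \text{ in } J,\qquad \ep\phi'=g\ \text{ on }\partial J
\]
has a unique solution $\phi\in W^{2,\infty}(J)$ for all bounded $f$ and $g$, and
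\[
\|\phi\|+\ep\|\phi'\|\le C(\|f\|+\|g\|).
\]
\end{lemma}

\begin{proof}
It suffices to bound $\|\phi\|$. The equation then bounds $\ep^2\phi''$ and hence $\ep\phi'$, and for a linear two-point problem uniqueness implies existence.

Suppose that, along a sequence $\ep\to0$, we have $\|\phi\|=|\phi(x_\ep)|=1$ and $\|f\|+\|g\|\to0$. We pass to subsequences freely. If $\operatorname{dist}(x_\ep,\partial J)/\ep\to\infty$, then $\phi(x_\ep+\ep y)$ converges to a bounded nonzero solution of $\psi''=\psi$ on $\R$, which is impossible.

Otherwise let $e$ be the end of $J$ nearest to $x_\ep$. Then $\phi(e\pm\ep y)\to\psi\not\equiv0$ in $C^1_{\rm loc}[0,\infty)$, with $\psi,\psi'$ bounded and $\psi'(0)=0$. If $e=\pm L$, then $\psi''=\psi$, which is again impossible. If $e$ is a peak, then $\psi''-\psi+3w^2\psi=0$, an equation that $w'$ also solves. The Wronskian $\psi'w'-\psi w''$ is constant and tends to $0$ at infinity. At $y=0$ this gives $\psi(0)w''(0)=0$. Thus $\psi(0)=\psi'(0)=0$ and $\psi\equiv0$, a contradiction.
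\end{proof}

A \emph{broken solution} with parameter $p$ is a function $A=U+\phi$ with $\|\phi\|\le\delta$ such that, on each piece, $A$ belongs to $W^{2,\infty}$, has $A'=0$ at both ends, and solves (\ref{eqA}) with $z$ given by (\ref{defz}). Thus $A$ may jump at the points $t_j$, and $z$ may jump at the points $s_j$.

\begin{proposition}\label{broken}
For small $\ep$ there is exactly one broken solution for each $p$, and
\begin{equation}\label{phi}
\|\phi\|+\ep\|\phi'\|\le C\ep .
\end{equation}
The numbers $Q(L)$, $A(t_j\pm)$ and $z(s_j\pm)$ depend continuously on $p$.
\end{proposition}

\begin{proof}
On $I_j$ write $A=S_j+B$, so that $B=U-S_j+\phi$ is bounded. Expand $(S_j+B)^3$ and use $\ep^2S_j''-S_j+\ep^2z_jS_j^3=0$. The problem becomes
\begin{equation}\label{fix}
\cL\phi=-E-N(\phi),\qquad \ep\phi'=-\ep U'\ \text{ at the ends of each piece},
\end{equation}
where
\[
N(\phi)=3\ep\sqrt{z_j}\,w_jB^2+\ep^2z_jB^3+\frac{\ep^4}{\hD}A^2+\frac{\ep^2}{\hD}A^3\int_{t_j}^xQA^{-2}\qquad\text{on } I_j .
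\]
On the ball $\|\phi\|\le\delta$ of $L^\infty(\Om)$ we have
\[
\|N(\phi)\|\le C\ep,\qquad \|N(\phi)-N(\tilde\phi)\|\le C\ep\|\phi-\tilde\phi\| .
\]
For the first three terms of $N$ this holds because $B$ and $\ep A$ are bounded. For the last it follows from (\ref{key}): replacing $\phi$ by $\tilde\phi$ changes $Q$ by at most $2L\|\phi-\tilde\phi\|$, and it multiplies $A^3$ and $A^{-2}$ by factors $1+O(\|\phi-\tilde\phi\|)$, since $A\ge c$.

By (\ref{err}) and Lemma \ref{lin}, (\ref{fix}) is therefore a fixed point problem for a contraction of this ball, and the fixed point satisfies (\ref{phi}).

Now fix $\ep$ and let $p_n\to p$. The corresponding solutions are bounded in $W^{2,\infty}$ on each piece. After an affine identification of the pieces, every subsequence has a further subsequence that converges in $C^1$ to a broken solution with parameter $p$. Uniqueness gives the continuity.
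\end{proof}

\section{The reduced problem}

Write $[f]_x=f(x+)-f(x-)$. It remains to choose $p$ so that
\begin{equation}\label{red}
Q(L)=0,\qquad [z]_{s_j}=0\quad(1\le j<K),\qquad [A]_{t_j}=0\quad(1\le j\le K).
\end{equation}
Indeed, $A$ and $z$ are then $C^1$, and Lemma \ref{equiv} gives a positive solution of (\ref{sys}). It has $v(t_j)=\ep^2v_j^\ep$ with $v_j^\ep=z_j+O(\ep^3)$. Replacing $z_j$ by $v_j^\ep$ changes $U$ by $O(\ep^2)$, so (\ref{phi}) yields (\ref{exp}) with $t_j^\ep=t_j$.

Integrating $A-A_0-\gamma$ and using (\ref{phi}), we obtain
\begin{equation}\label{Q}
Q(x)=\sum_{j=1}^K\frac1{\sqrt{z_j}}\int_{-\infty}^{(x-t_j)/\ep}w\,dy-\Gamma(x)+O(\ep).
\end{equation}

\subsection{Symmetric spikes}

\begin{proof}[Proof of Theorem \ref{sym}]
First let $K=1$ and $t_1=0$. By (\ref{Q}),
\[
Q(L)=\sqrt2\pi/\sqrt{z_1}-2\gamma L+O(\ep).
\]
By the intermediate value theorem, $Q(L)=0$ for some $z_1=\pi^2/(2\gamma^2L^2)+O(\ep)$. For this $z_1$, replacing $A(x)$ by $A(-x)$ turns $Q(x)$ into $-Q(-x)$ and $z(x)$ into $z(-x)$. Since $U$ is even, $A(-x)$ is a broken solution with the same parameter. By uniqueness $A$ is even, so $[A]_0=0$ and (\ref{red}) holds.

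For general $K$, apply this on $(-L/K,L/K)$ and place $K$ translates of the solution side by side. They join to a solution on $\Om$, because $A$ and $v$ are even and satisfy Neumann conditions.
\end{proof}

\subsection{Asymmetric spikes}

Without symmetry, we measure the jumps of $A$ by the energy
\[
H=\frac{\ep^2}{2}A'^2-\frac12(A-A_0)^2+\frac{\ep^2}{4}zA^4+\frac{\ep^4}{3\hD}A^3 .
\]

\begin{lemma}\label{jumps}
The numbers $\Delta_j=-[H]_{t_j}$ are continuous in $p$, and $\Delta_j=0$ implies $[A]_{t_j}=0$. Moreover,
\begin{gather}
Q(L)=F_0+O(\ep),\qquad [z]_{s_j}=F_j+O\Big(\ep\log\frac1\ep\Big),\label{j1}\\
\Delta_j=m_jA_0'(t_j)+O(\ep),\label{j2}\\
\ep^{-1}\hD z_j\,\Delta_j=G_j+O(\ep)\quad\text{if $A_0$ is constant}.\label{j3}
\end{gather}
\end{lemma}

\begin{proof}
At $t_j\pm$ we have $A'=0$ and $z=z_j$. So $H(t_j\pm)=h(A(t_j\pm))$ for one polynomial $h$, whose coefficients are continuous in $p$, and $h'(r)>r(\ep^2z_jr^2-1)>0$ for $r>1/(\ep\sqrt{z_j})$. Both values $A(t_j\pm)=\sqrt2/(\ep\sqrt{z_j})+O(1)$ lie in this range. This proves the first two claims.

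The estimate of $Q(L)$ is (\ref{Q}) at $x=L$. Next, by (\ref{defz}),
\[
[z]_{s_j}=z_{j+1}-z_j-\int_{t_j}^{t_{j+1}}\frac{Q}{\hD A^2}.
\]
The integrand is bounded. At distance more than $2\ep\log\frac1\ep$ from $t_j$ and $t_{j+1}$ we have $A=A_0+O(\ep)$ and $Q=M_j-\Gamma+O(\ep)$. This gives (\ref{j1}).

On each half of the cell $I_j$, (\ref{eqA}) and (\ref{eqz}) give the exact identity
\[
H'=A_0'(A-A_0)+\frac{\ep^2}{4\hD}\,QA^2 .
\]
At the ends of $I_j$, (\ref{phi}) shows that $A-A_0$ and $\ep A'$ are $O(\ep)$, so $H=O(\ep^2)$ there. Hence
\begin{equation}\label{energy}
\Delta_j=\int_{I_j}A_0'(A-A_0)+\frac{\ep^2}{4\hD}\int_{I_j}QA^2+O(\ep^2).
\end{equation}
Since $A-A_0-S_j$ is $O(\ep)$ in $L^1(I_j)$, the first integral is $m_jA_0'(t_j)+O(\ep)$. It is zero if $A_0$ is constant. For the second, note that on $I_j$ we have $A^2=S_j^2+O(1+S_j)$ and, by (\ref{Q}),
\[
Q(t_j+\ep y)=G_j+\frac1{\sqrt{z_j}}\int_0^yw+O\big(\ep(1+|y|)\big).
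\]
The middle term is odd and $w^2$ is even, so
\[
\ep\int_{I_j}QA^2\,dx=\frac{G_j}{z_j}\int_\R w^2\,dy+O(\ep)=\frac{4G_j}{z_j}+O(\ep).
\]
Substituting in (\ref{energy}) proves (\ref{j2}) and (\ref{j3}).
\end{proof}

We use the following standard fact.
\begin{itemize}
\item[$(*)$] Let $p^0$ be a nondegenerate zero of a $C^1$ map $\Phi$. Let $\Phi_\ep$ be continuous, with $|\Phi_\ep-\Phi|\le\eta_\ep\to0$ on a fixed neighborhood of $p^0$. Then, for small $\ep$, $\Phi_\ep$ has a zero $p^0+O(\eta_\ep)$.
\end{itemize}
Indeed, $p\mapsto p-\Phi'(p^0)^{-1}\Phi_\ep(p)$ maps the ball $|p-p^0|\le2|\Phi'(p^0)^{-1}|\,\eta_\ep$ into itself, and Brouwer's theorem applies.

\begin{proof}[Proof of Theorem \ref{asym}]
If $2\ell=L$, then $l_1=l_2=L/2$ and the statement follows from Theorem \ref{sym}. If $2\ell<L$, then $l_1\ne l_2$, and Lemma \ref{alg} with $k_1=k_2=1$ shows that (\ref{p0}) is a nondegenerate zero $p^0$ of $\Phi=(F,G)$. By Lemma \ref{jumps}, the continuous map $\Phi_\ep$ with components
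\[
Q(L),\qquad [z]_{s_j},\qquad \ep^{-1}\hD z_j\Delta_j
\]
differs from $\Phi$ by $O(\ep\log\frac1\ep)$, and its zeros satisfy (\ref{red}). Apply $(*)$.
\end{proof}

\begin{remark}
The same proof applies to every configuration in Lemma \ref{alg}. It gives steady states with $k_1$ small and $k_2$ large spikes in any prescribed order, as predicted in \cite{kww}, provided that $k_1a\neq k_2b$.
\end{remark}

\section{Proof of Theorem \ref{ani}}

Take $K=1$ and use $(m_1,t_1)$ as coordinates. In case (a), let
\[
\Phi=\big(m_1-\Gamma(L),\ \tfrac12m_1-\Gamma(t_1)\big),\qquad \Phi_\ep=\big(Q(L),\ \ep^{-1}\hD z_1\Delta_1\big).
\]
In case (b), let
\[
\Phi=\big(m_1-\Gamma(L),\ A_0'(t_1)\big),\qquad \Phi_\ep=\big(Q(L),\ \Delta_1/m_1\big).
\]
In both cases $(\Gamma(L),t^0)$ is a nondegenerate zero of $\Phi$, and $\Phi_\ep=\Phi+O(\ep)$ by Lemma \ref{jumps}. Existence follows from $(*)$.

For the converse we drop the index $\ep$. Multiplying the first equation of (\ref{sys}) by $A'$ and integrating gives
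\[
\int_\Om A_0'(A-A_0)=\Big[\frac14vA^4-\frac12(A-A_0)^2\Big]_{-L}^{L}-\frac14\int_\Om v'A^4 .
\]
The maximum principle gives $A\ge\min A_0$. Thus $v'=O(\ep^2)$ by (\ref{flux}), so $v\to0$ uniformly and the boundary terms tend to $0$. Also by (\ref{flux}), $A$ is bounded in $L^1$ and
\[
\Big|\int_\Om v'A^4\Big|\le C\ep^2\int_\Om A^2\le C\ep\int_\Om A\to0 .
\]
On the other hand, $A-A_0$ is bounded in $L^1$, has integral $\Gamma(L)$, and tends to $0$ away from $t^0$. So the left side tends to $\Gamma(L)A_0'(t^0)$. Hence $A_0'(t^0)=0$. \qed

\section{Discussion}

Identity (\ref{energy}) displays the two forces on a spike. The slope of $A_0$ acts at order $1$. The imbalance $G_j$ of the offender flux acts only at order $\ep$, because the large diffusivity $A^2$ flattens $v$ inside the spike. The formal computation in \cite[Section 9]{bww} uses the outer slopes of $v$ inside the spike, which accounts for the different conclusion reached there. Degenerate critical points of a nonconstant $A_0$ are not treated here.

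The value $2\ell/L=2/\sqrt5$ is excluded in \cite{bww} because the amplitudes are determined first, with the positions frozen, and that partial problem degenerates there. Lemma \ref{alg} solves for amplitudes and positions together and meets no such obstruction. At the endpoint $2\ell=L$ the limiting amplitudes coincide, both here and in \cite{bww}, and we do not claim that a solution with unequal spikes exists.

The method relies on one space dimension, and it gives no information on stability. For that question see \cite{kww,bmw}.

\end{document}
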